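\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Frac}{Frac}
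\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\title{Specializations of Selmer groups at arbitrary primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Palvannan showed that the three variable main conjecture for the Rankin--Selberg product of two Hida families implies the main conjectures in two variables and in one variable. He assumed that $p\geq5$, that both residual representations are absolutely irreducible and distinguished on inertia at $p$, and that all three Selmer groups are cotorsion. We prove these implications for every odd $p$ with none of these hypotheses, for arbitrary lattices, and for primitive as well as non-primitive Selmer groups. We then compute the specialization of the three variable characteristic ideal at every prime ideal. Besides Euler factors, the answer involves a defect determined by the ordinary filtration of the dominant family. We construct a residually irreducible Hida family for which this defect is non-zero on every cyclotomic line, so the formula without it is false.
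\end{abstract}

\maketitle

A main conjecture for a family of Galois representations ought to contain the main conjectures for its subfamilies. The difficulty is that characteristic ideals need not commute with base change. Descents of this kind were carried out by Ochiai \cite{Oc06} for the two variable deformation of a Hida family and by Hara--Ochiai \cite{HO} for Hilbert cusp forms with complex multiplication. Fouquet--Ochiai \cite{FO} proved control theorems for nearly ordinary deformations. Yan \cite{Ya} treated certain residually reducible Hida families, using free lattices over a factorial ring.

This paper concerns the Rankin--Selberg product of two Hida families. Divisibilities towards its main conjectures are due to Kings--Loeffler--Zerbes \cite{KLZ} and B\"uy\"ukboduk--Ochiai \cite{BO}. The specialization problem was studied by Palvannan \cite{Pa19}, building on \cite{Pa18}, and his is the work closest to ours. He allows coefficient rings that are not regular, and passes from three variables to two and from two to one. He takes $p\geq 5$, uses non-primitive Selmer groups, and assumes the following.
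\begin{itemize}
\item (IRR) Both residual representations are absolutely irreducible.
\item ($p$-DIS-IN) Neither has scalar semi-simplification on the inertia group at $p$.
\item (TOR) The three Selmer groups are cotorsion.
\end{itemize}
We remove these hypotheses, and we replace his two specializations by an arbitrary one.

The first two hypotheses provide free lattices with free filtrations. In that situation Nekov\'a\v{r}'s non-primitive Selmer complex \cite{Ne} is perfect, and its determinant commutes with base change. In general it need not be perfect. We use instead projective modules over the completed group ring of the Galois group, an idea taken from Fukaya--Kato \cite{FK}. This yields a single element that computes the Selmer groups of all lattices in a representation. (The resulting dependence on the lattice is that of the isogeny formulas of Perrin-Riou, Schneider and Ochiai; see \cite{Oc08}.) The element can be evaluated over any discrete valuation ring dominating a given prime, and there every lattice is free.

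We fix some notation. Let $p$ be an odd prime. Let $\Sigma$ be a finite set of prime numbers containing $p$, and $G_\Sigma$ the Galois group of the maximal extension of $\Q$ unramified outside $\Sigma\cup\{\infty\}$. Let $\Sigma_0\subset\Sigma\setminus\{p\}$ be any subset; no local conditions will be imposed at $\Sigma_0$. Thus $\Sigma_0=\emptyset$ gives primitive Selmer groups, and $\Sigma_0=\Sigma\setminus\{p\}$ gives those of \cite{Pa19}. A \emph{coefficient ring} is a complete Noetherian normal local domain with finite residue field of characteristic $p$. A \emph{specialization} is a finite homomorphism of coefficient rings. A \emph{lattice} is a finitely generated reflexive module with a continuous action of $G_\Sigma$. We write $L_S$ for the reflexive hull of $L\otimes S$, and $\Div$ for the divisor of an element, an ideal or a torsion module. The zero element, the zero ideal and non-torsion modules have divisor $\infty$.

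Let $F=\sum a_nq^n$ and $G=\sum b_nq^n$ be any primitive cuspidal Hida families whose tame levels are supported in $\Sigma$. Their normalized coefficient rings $(R_F,\m_F)$ and $(R_G,\m_G)$ are finite over $O[[x_F]]$ and $O[[x_G]]$, where we extend scalars so that $O$ is the integral closure of $\Z_p$ in both. The Galois representations $(\rho_F,V_F)$ and $(\rho_G,V_G)$ are odd and absolutely irreducible \cite{Hi86}. At $p$ each has a stable line $\Fil^+$ with unramified quotient, on which the arithmetic Frobenius acts by $a_p$, respectively $b_p$. Choose any lattices $L_F\subset V_F$ and $L_G\subset V_G$.

\subsection*{Specializing from three variables to two, and from two to one}
Let $R_2$ be the normalization of an irreducible component of $R_F\widehat\otimes_OR_G$. Put $R_3=R_2[[\Gamma]]$, where $\Gamma$ is the Galois group of the cyclotomic $\Z_p$-extension, and let $\kappa:G_\Sigma\to\Gamma\subset R_3^\times$ be the tautological character. Let $f$ be a classical specialization of $F$ of weight at least $2$. Let $R_1$ be the normalization of the quotient of $R_2$ by a height one prime above that of $f$. We have $R_G$-linear specializations
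\[
R_3\xrightarrow{\ \pi_{3,2}\ }R_2\xrightarrow{\ \pi_{2,1}\ }R_1,\qquad \pi_{3,2}(\Gamma)=1.
\]
Put $L_{F,i}=(L_F)_{R_i}$ and $L_{G,i}=(L_G)_{R_i}$. Let $L_i=\Hom(L_{F,i},L_{G,i})$, twisted by $\kappa^{-1}$ if $i=3$. The space $V_i=L_i\otimes\Frac R_i$ is filtered by the homomorphisms with values in $\Fil^+V_G$. Let $\Sel(L_i)$ be Greenberg's Selmer group of $D_i=L_i\otimes R_i^\vee$, where $\vee$ denotes the Pontryagin dual. We put
\begin{equation}\label{chi-simple}
\chi(L_i)=\Div\left(\Sel(L_i)^\vee\right)-\Div\left(H^0(G_\Sigma,D_i)^\vee\right)
\end{equation}
if $\Sel(L_i)$ is cotorsion, and $\chi(L_i)=\infty$ otherwise.

Hida's $p$-adic $L$-functions $\theta_i\in\Frac R_i$ satisfy
\begin{equation}\label{hida}
\pi_{3,2}(\theta_3)=\left(1-\frac{a_p}{b_p}\right)\theta_2,\qquad \pi_{2,1}(\theta_2)=\theta_1;
\end{equation}
see \cite{Hi88}, \cite[\S7.4, \S10.5]{Hi93} and the account in \cite{Pa19}. We use no other property of them. Fix a divisor $\cc$ of $R_G$, and pull it back to each $R_i$. The main conjectures, after Greenberg \cite{Gr}, read
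\begin{equation}\tag{$\mathrm{MC}_i$}
\Div(\theta_i)+\cc\stackrel{?}{=}\chi(L_i).
\end{equation}
In \cite{Pa19} one has $\cc=0$. Remark \ref{rem-c} explains why we allow more.

\begin{Theorem}\label{thm-321}
Let $p$ be odd, and let $F$, $G$, $L_F$, $L_G$ and $\Sigma_0$ be arbitrary. Let $\theta_3,\theta_2,\theta_1$ be any elements satisfying \eqref{hida}. Then
\[
(\mathrm{MC}_3)\ \Longrightarrow\ (\mathrm{MC}_2)\ \Longrightarrow\ (\mathrm{MC}_1).
\]
The same holds if the equalities are all replaced by $\geq$, or all by $\leq$.
\end{Theorem}

\subsection*{Specializing at an arbitrary prime}
Let $\Ch\subset R_3$ be the characteristic ideal of $\Sel(L_3)^\vee$. This is the reflexive ideal with divisor $\Div(\Sel(L_3)^\vee)$, or zero if that module is not torsion. Let $\pi:R_3\to S$ be any specialization. Its kernel $\PP$ may have any height and may contain $p$.

We call $\pi$ \emph{admissible} if $L_{G,3}$ and $L_{G,3}/\Fil^+L_{G,3}$ are free at $\PP$. This says that they specialize to a plane $V_{G,\pi}$ and a quotient line, as is needed to define the specialized Selmer group. It is automatic if $\pi(\m_G)\neq0$, and in particular if $S$ has characteristic zero. Put $L_{G,\pi}=(L_{G,3})_S$. Put $V_{F,\pi}=L_F\otimes\Frac S$ if $\pi(\m_F)\neq0$, and $V_{F,\pi}=\rhobar_F^{\,\mathrm{ss}}\otimes\Frac S$ otherwise. Choose any lattice $L_{F,\pi}$ in $V_{F,\pi}$, and set
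\[
L_\pi=\Hom_S(L_{F,\pi},L_{G,\pi})(\pi\circ\kappa^{-1}),\qquad V_\pi=L_\pi\otimes\Frac S.
\]
Section \ref{selmer} defines $\chi(L_\pi)$, which is given by the analogue of \eqref{chi-simple} whenever $\Sigma_0\ne\emptyset$. It also defines a variant $\widetilde\chi(L_\pi)$ using Nekov\'a\v{r}'s extended Selmer group, the product $E_\pi$ of the Euler factors that $V_\pi$ has in excess of those of $V_3$, and the same product $\widetilde E_\pi$ with the factor at $p$ omitted.

One more term is needed. For a filtered module $M$ of rank two, let
\[
\n(M)=\Hom(M/\Fil^+M,\ \Fil^+M),
\]
viewed as a module of nilpotent endomorphisms of $M$. The \emph{defect} of an admissible $\pi$ is the effective divisor
\[
\iota_\pi=\Div\Big(\coker\big(\n(L_{G,3})\otimes_{R_3}S\to\n(L_{G,\pi})\big)\Big).
\]
It is supported above $\m_G$, and it vanishes if $L_G$ and $L_G/\Fil^+L_G$ are free.

\begin{Theorem}\label{thm-all}
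Let $p$ be odd, let $F$, $G$, $L_F$, $L_G$ and $\Sigma_0$ be arbitrary, and let $\pi:R_3\to S$ be a specialization.
\begin{enumerate}
\item[(a)] If $\pi$ is admissible and $H^0(G_\Sigma,V_\pi)=0$, then
\[
\Div\big(\pi(\Ch)S\big)=\chi(L_\pi)+\Div(E_\pi)+\iota_\pi.
\]
\item[(b)] For every admissible $\pi$,
\[
\Div\big(\pi(\Ch)S\big)=\widetilde\chi(L_\pi)+\Div(\widetilde E_\pi)+\iota_\pi.
\]
\item[(c)] Replacing $L_{G,3}$ by the reflexive hull of its product with a fractional ideal does not change $\Ch$. If no such replacement makes $\pi$ admissible, then $\pi(\Ch)=0$.
\end{enumerate}
In \textup{(a)} and \textup{(b)}, one side is $\infty$ exactly when the other is.
\end{Theorem}

One might hope that the defect always vanishes, so that the main conjecture specializes everywhere with only Euler factors as corrections. This is false. By a \emph{cyclotomic line} we mean a specialization $R_2[[\Gamma]]\to O'[[\Gamma]]$ induced by a point $R_2\to O'$, where $O'$ is the ring of integers of a finite extension of $\Q_p$. Let $\varpi$ be a uniformizer of $O'$.

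\begin{Theorem}\label{thm-example}
Let $p=5$ and $\Sigma_0=\Sigma\setminus\{p\}$. There is a Hida family $G$, with absolutely irreducible residual representation and a free lattice $L_G$, such that for every $F$ and every cyclotomic line $\pi$ the defect $\iota_\pi$ is a positive multiple of $\Div(\varpi)$. For a suitable $F$, and for all classical points of $\Spec R_2$ outside a proper closed subset, $\Sel(L_\pi)$ is cotorsion and
\[
\pi(\Ch)\subset\varpi\cdot\operatorname{char}_{O'[[\Gamma]]}\left(\Sel(L_\pi)^\vee\right).
\]
\end{Theorem}

With the defect included, the specializations determine the characteristic ideal.

\begin{Corollary}\label{cor-converse}
Let $\theta\in R_3$. Then $\Ch=(\theta)$ if and only if
\begin{equation}\label{pointwise}
\Div(\pi(\theta))=\chi(L_\pi)+\Div(E_\pi)+\iota_\pi
\end{equation}
for all $O'$ as above and all points $\pi:R_3\to O'$ outside some proper closed subset of $\Spec R_3$.
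\end{Corollary}

\subsection*{Other Galois representations}
The method is not special to Rankin--Selberg products. Let $c$ be a complex conjugation. We call a representation $V$ of $G_\Sigma$, with a subspace $\Fil^+V$ stable under the decomposition group at $p$, \emph{balanced} if $\dim V/\Fil^+V=\dim V^{c=-1}$. Put
\[
\Delta(V)=\det(V/\Fil^+V)\otimes\det(V^{c=-1})^{-1}.
\]
A lattice $L\subset V$ determines a reflexive submodule $\Delta(L)\subset\Delta(V)$, given by the same formula at each height one prime.

\begin{Theorem}\label{thm-general}
Let $L$ be a lattice in a balanced representation $V$ over a coefficient ring $R$. There is an element $z(V)\in\Delta(V)$, independent of $L$, whose divisor relative to $\Delta(L)$ is $\chi(L)$. Let $\pi:R\to S$ be a specialization such that $L$ and $L/\Fil^+L$ are free at $\PP=\ker\pi$, and put $V_\pi=L\otimes\Frac S$. Suppose that $H^0(G_\Sigma,V_\pi)=0$ and, if $\Sigma_0=\emptyset$, that $H^0(G_\Sigma,V_\pi^*(1))=0$. Then $z(V)\in\Delta(L)_\PP$ and
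\[
\pi(z(V))=\pm E_\pi\, z(V_\pi).
\]
\end{Theorem}

\begin{Remark}\label{rem-c}
We will see that $\Ch$, if non-zero, is isomorphic as a module to $\n(L_{G,3})$. If this module is not free, then $(\mathrm{MC}_3)$ cannot hold with $\cc=0$ and $\theta_3\neq0$. The divisor $\cc$ keeps Theorem \ref{thm-321} from being vacuous in that case.
\end{Remark}

\begin{Remark}
Suppose that $\Ch$ is principal and that one inclusion between $\Ch$ and $(\theta)$ is known, as in the setting of \cite{BO}. Then \eqref{pointwise} for a single $\pi$ as in Theorem \ref{thm-all}(a), with $\pi(\theta)\neq0$, implies $\Ch=(\theta)$. Indeed, the ratio of the two generators is sent to a unit by a local homomorphism.
\end{Remark}

\begin{Remark}
When all lattices and filtrations are free and $\Sigma_0=\Sigma\setminus\{p\}$, Theorem \ref{thm-all}(b) is essentially base change for perfect Selmer complexes, and we claim no novelty for that case. We do not prove any of the conjectures $(\mathrm{MC}_i)$, and we do not treat $p=2$. Our argument bypasses the control theorems of \cite{Pa19}, which we do not claim in this generality.
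\end{Remark}

\section{Selmer groups}\label{selmer}

Let $I_v\subset G_v$ be the inertia and decomposition groups at $v\in\Sigma$, and let $*$ denote the linear dual. For a balanced representation $V$, put
\[
\Fil_pV=\Fil^+V,\qquad \Fil_vV=V\ \ (v\in\Sigma_0),\qquad \Fil_vV=0\ \ \text{otherwise}.
\]
For a lattice $L\subset V$ over a coefficient ring $R$, put $\Fil_vL=L\cap\Fil_vV$ and
\[
N=L^*,\qquad N_v=(L/\Fil_vL)^*\subset N,\qquad D=N^\vee=L\otimes R^\vee,\qquad D_v=N_v^\vee.
\]
Greenberg's Selmer group is
\[
\Sel(L)=\ker\Big(H^1(G_\Sigma,D)\to\bigoplus_{v\in\Sigma}H^1(I_v,D_v)\Big).
\]
For $T\subset\Sigma$, let $H^j_T$ be the cohomology of the Selmer complex
\begin{equation}\label{selcx}
\Cone\Big(R\Gamma(G_\Sigma,D)\oplus\bigoplus_{v\in T}R\Gamma(G_v/I_v,D_v^{I_v})\to\bigoplus_{v\in\Sigma}R\Gamma(G_v,D_v)\Big)[-1].
\end{equation}
Put $\chi_T(L)=\sum_j(-1)^{j+1}\Div\big((H^j_T)^\vee\big)$ if all these modules are torsion, and $\chi_T(L)=\infty$ otherwise. We write $\chi=\chi_\Sigma$ and $\widetilde\chi=\chi_{\Sigma\setminus\{p\}}$.

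The long exact sequence gives $H^0_\Sigma=H^0(G_\Sigma,D)$ and $H^1_\Sigma=\Sel(L)$. Lemmas \ref{simple} and \ref{global} show that the other terms do not contribute to $\chi(L)$ if $\Sigma_0\neq\emptyset$, or if $L$ is one of the $L_i$. So the definition agrees with \eqref{chi-simple}. The extended Selmer group $H^1_{\Sigma\setminus\{p\}}$ is an extension of the strict Selmer group by the cokernel of $H^0(G_\Sigma,D)\to H^0(G_p,D_p)$.

The Euler polynomials of $V$ are
\[
\EE_v(V,X)=\det\Big(1-X\Frob_v\ \Big|\ \big((V/\Fil_vV)^*\big)_{I_v}\Big).
\]
Their coefficients lie in any normal domain over which $V$ has a lattice. If $\overline V$ is a reduction of $V$, and the bar also denotes reduction of coefficients, put
\[
E(V,\overline V)=\prod_{v\in\Sigma}\left.\frac{\EE_v(\overline V,X)}{\overline{\EE_v(V,X)}}\right|_{X=1}.
\]
The ratios will be seen to be polynomials. Let $\widetilde E(V,\overline V)$ be the product over $v\neq p$. We write $E_\pi$ and $\widetilde E_\pi$ when $\overline V=V_\pi$.

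We will need representations over $R$-algebras that are not finite over $R$. Fix a quotient $\GG$ of $G_\Sigma$ having an open normal pro-$p$ subgroup. For Theorem \ref{thm-general} take the image of $G_\Sigma$ in $\Aut(L)$. For Rankin--Selberg products take $R=R_3$ and the image in $\Aut(L_F)\times\Aut(L_G)\times\Gamma$. From now on, every action of $G_\Sigma$ on an $R$-module is assumed to factor through a continuous homomorphism $\GG\to\mathcal A^\times$, for some module-finite $R$-algebra $\mathcal A$ acting on that module. We make the same convention for $G_v$ and its image $\GG_v$ in $\GG$. This condition passes to subquotients, sums, duals, tensor products and extensions of scalars.

For a balanced $V$ over a field, consider the following conditions.
\begin{itemize}
\item (H0) $H^0(G_\Sigma,V)=0$.
\item (H0$'$) $H^0(G_\Sigma,V)\cap\Fil^+V=0$.
\item (H3) No non-zero element of $H^0(G_\Sigma,V^*(1))$ annihilates $\Fil_vV$ for all $v\in\Sigma$.
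\end{itemize}
Condition (H3) always holds if $\Sigma_0\neq\emptyset$. The next proposition is proved in Section \ref{towards}.

\begin{proposition}\label{key}
To each balanced $V$ over a field one can attach $z(V),\widetilde z(V)\in\Delta(V)$, defined up to sign and compatible with isomorphisms and field extensions, with the following properties.
\begin{enumerate}
\item[(a)] If $L\subset V$ is a lattice over a coefficient ring, the divisors of $z(V)$ and $\widetilde z(V)$ relative to $\Delta(L)$ are $\chi(L)$ and $\widetilde\chi(L)$.
\item[(b)] Let $M\subset V$ be a stable lattice over any discrete valuation ring, with reduction $\overline V$. Then $\overline{\EE_v(V,X)}$ divides $\EE_v(\overline V,X)$. If $\overline V$ satisfies \textup{(H0)} and \textup{(H3)}, then $z(V)$ lies in $\Delta(M)$ and reduces to $\pm E(V,\overline V)z(\overline V)$. If $\overline V$ satisfies \textup{(H0$'$)} and \textup{(H3)}, the same holds for $\widetilde z$ and $\widetilde E$.
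\item[(c)] If $V$ satisfies \textup{(H0)}, then $\widetilde z(V)=\pm\EE_p(V,1)z(V)$.
\item[(d)] If $\Fil^+V$ is $G_\Sigma$-stable and $(\Fil^+V)^{c=-1}\neq0$, then $\widetilde z(V)=0$.
\end{enumerate}
\end{proposition}

For Rankin--Selberg products, the line $\Delta$ does not involve $F$.

\begin{lemma}\label{delta}
Let $M_F$ and $M_G$ be free odd representations of rank two over a local ring, and let $\Fil^+M_G$ be a direct summand of rank one. Let $M$ be a twist of $\Hom(M_F,M_G)$ by an even character, with the induced filtration. There is an isomorphism $\Delta(M)\cong\n(M_G)^*$, canonical up to sign and compatible with base change.
\end{lemma}

\begin{proof}
Put $U=M_G/\Fil^+M_G$. Then $\det(M/\Fil^+M)=(\det M_F)^{-1}\otimes U^{2}$. Since $p$ is odd,
\[
M^{c=-1}=\Hom(M_F^{c=1},M_G^{c=-1})\oplus\Hom(M_F^{c=-1},M_G^{c=1})
\]
has determinant $(\det M_F)^{-1}\otimes\det M_G$. Hence $\Delta(M)=U\otimes(\Fil^+M_G)^{-1}$.
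\end{proof}

We therefore view $z(V_i)$ and $z(V_\pi)$ as linear forms on the lines $\n$. Applying the lemma at each height one prime, Proposition \ref{key}(a) becomes
\begin{equation}\label{zn}
\Div\big(z(V_i)(\n(L_{G,i}))\big)=\chi(L_i),\qquad \Div\big(z(V_\pi)(\n(L_{G,\pi}))\big)=\chi(L_\pi),
\end{equation}
and likewise for $\widetilde z$ and $\widetilde\chi$.

\section{Proofs of Theorems \ref{thm-321} and \ref{thm-general}}

\begin{proof}[Proof of Theorem \ref{thm-general}]
The first assertion is Proposition \ref{key}(a). For the second we may assume $\PP\neq0$. Each of (H0) and (H3) says that a system of linear equations has no non-zero solution. As $L_\PP$ and $(L/\Fil^+L)_\PP$ are free, these conditions pass from the fibre at $\PP$ to the fibre at every prime contained in $\PP$.

Proposition \ref{key}(b) now shows that $z(V)$ lies in the localization of the free module $\Delta(L)_\PP$ at each height one prime. By normality, $z(V)\in\Delta(L)_\PP$. Choose a discrete valuation ring with fraction field $\Frac R$ that dominates $R_\PP$. Proposition \ref{key}(b) gives the required identity over its residue field. Both sides are defined over $\Frac(R/\PP)$, so the identity holds there, and hence over $\Frac S$.
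\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-321}]
Fix a non-zero $n\in\n(V_G)$. Let $\mathfrak d$ be its divisor on $R_G$ relative to $\n(L_G)$, and put $z_i=z(V_i)(n)\in\Frac R_i$. Each $R_i$ is a finite extension of a power series ring over $R_G$ in $i-1$ variables. So no height one prime of $R_i$ lies over $\m_G$. In particular, divisors can be pulled back from $R_G$. Since $L_G$ and $L_G/\Fil^+L_G$ are locally free away from $\m_G$, equation \eqref{zn} gives
\begin{equation}\label{zi}
\Div(z_i)=\chi(L_i)+\mathfrak d.
\end{equation}

The kernels of $\pi_{3,2}$ and $\pi_{2,1}$ contain neither $\m_F$ nor $\m_G$. Thus Theorem \ref{thm-general} applies to both maps, by Lemma \ref{global}(a). With the Euler factors of Lemma \ref{local}, it gives
\begin{equation}\label{algebraic-hida}
\pi_{3,2}(z_3)=\pm\left(1-\frac{a_p}{b_p}\right)z_2,\qquad\pi_{2,1}(z_2)=\pm z_1.
\end{equation}

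Let $i\in\{2,3\}$ and suppose that $\Div(\theta_i)+\cc\geq\chi(L_i)$. Let $\q$ be a height one prime of $R_{i-1}$, with preimage $\mathfrak Q\subset R_i$. The prime $\q\cap R_G$ has height at most one, so $\cc+\mathfrak d$ has a local equation $u\in(\Frac R_G)^\times$ there. By \eqref{zi} and normality,
\[
u\theta_i\in z_i\,(R_i)_{\mathfrak Q}.
\]
Apply $\pi_{i,i-1}$, which fixes $u$, and use \eqref{hida} and \eqref{algebraic-hida}. The factor $1-a_p/b_p$ is non-zero by Lemma \ref{local} and can be cancelled. We obtain $u\theta_{i-1}\in z_{i-1}(R_{i-1})_\q$. As $\q$ was arbitrary, $\Div(\theta_{i-1})+\cc\geq\chi(L_{i-1})$.

Exchanging the roles of $u\theta_i$ and $z_i$ treats the opposite inequality. The argument is valid even when some of the $\theta_i$ or $z_i$ vanish.
\end{proof}

\section{Proofs of Theorem \ref{thm-all} and Corollary \ref{cor-converse}}

Put $z=z(V_3)$. Since $\EE_p(V_3,X)=1$, Proposition \ref{key}(c) gives $\widetilde z(V_3)=\pm z$. By Lemma \ref{global}, $\chi(L_3)=\Div(\Sel(L_3)^\vee)$. The module $\n(L_{G,3})$ is reflexive, so \eqref{zn} gives
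\begin{equation}\label{Ch}
\Ch=z\big(\n(L_{G,3})\big).
\end{equation}
Note also that $\n(L_{G,3})=\n(L_{G,2})\otimes_{R_2}R_3$, because $R_3$ is flat over $R_2$.

\begin{lemma}\label{vanish}
Suppose that $\tr(n\rho_G(\sigma))\in\PP$ for all $n\in\n(L_{G,2})$ and all $\sigma\in G_\Sigma$. Then $\Ch\subset\PP$.
\end{lemma}

\begin{proof}
The traces lie in $R_2$, so we may replace $\PP$ by $(\PP\cap R_2)R_3$. They are not all zero, because $\rho_G$ is irreducible. Choose a discrete valuation ring $A\subset\Frac R_3$ dominating $(R_3)_\PP$. Put $M_F=(L_F)_A$ and $M_G=(L_{G,3})_A$, and let $\overline V$ be the reduction of $\Hom(M_F,M_G)(\kappa^{-1})$. It satisfies (H0) and (H3) by Lemma \ref{generic}. By Proposition \ref{key}(b), for $n\in\n(L_{G,2})$ the reduction of $z(n)$ is a multiple of $\widetilde z(\overline V)(\overline n)$.

This vanishes if $\overline n=0$. Otherwise the kernel and the image of $\overline n$ both equal $\Fil^+\overline M_G$. The vanishing of the traces then says that this line is $G_\Sigma$-stable. So $\Fil^+\overline V$ is stable, and $c$ acts on it with eigenvalues $1$ and $-1$. Hence $\widetilde z(\overline V)=0$ by Proposition \ref{key}(d). In both cases $z(n)\in\PP$, and \eqref{Ch} completes the proof.
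\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-all}]
We start with (c). The replacement does not change $\n(L_{G,3})$, so it does not change $\Ch$. Suppose that $\pi(\Ch)\neq0$. By Lemma \ref{vanish}, some $u=\tr(n\rho_G(\sigma))$ is a unit at $\PP$. Put $M=(L_{G,3})_\PP$. Since $n$ has rank one, $u^{-1}n\rho_G(\sigma)$ is an idempotent of $M$ with image $\Fil^+M$. Therefore $\Fil^+M$ is a direct summand, and $n:M/\Fil^+M\to\Fil^+M$ is an isomorphism. Multiplying by the inverse of the rank one reflexive module $\Fil^+M$ makes $\pi$ admissible. This proves (c).

Now let $\pi$ be admissible. Suppose first that $\Fil^+V_{G,\pi}$ is $G_\Sigma$-stable. Then $\pi(\Ch)=0$ by Lemma \ref{vanish}, and $\widetilde\chi(L_\pi)=\infty$ by Proposition \ref{key}(d). So (b) holds in this case.

Suppose that $\Fil^+V_{G,\pi}$ is not stable. Then $V_\pi$ satisfies (H0$'$) and (H3). Indeed, a vector violating one of them would be an equivariant map between $V_{G,\pi}$ and a twist of $V_{F,\pi}$ whose image, respectively kernel, is $\Fil^+V_{G,\pi}$. We claim that
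\begin{equation}\label{master}
\pi(z(n))=\pm\widetilde E_\pi\cdot\widetilde z(V_\pi)(\pi(n))\qquad\text{for all }n\in\n(L_{G,3}).
\end{equation}
This is clear if $\PP=0$. Otherwise choose a discrete valuation ring $A\subset\Frac R_3$ dominating $(R_3)_\PP$, with uniformizer $t$. Put $M_F=(L_F)_A$ and $M_G=L_{G,3}\otimes A$. Embed $A/t$ and $\Frac S$ in a common extension $k$ of $\Frac(R_3/\PP)$. Over $k$, the filtered reduction of $M_G$ is $V_{G,\pi}$.

The reduction of $M_F$ is isomorphic to $V_{F,\pi}$ over $k$, unless $\pi(\m_F)=0$ and this reduction is not semi-simple. In that case choose a basis $e_1,e_2$ of $M_F$ such that $e_1$ spans a stable line modulo $t$. Replace $A$ by $A[\sqrt t]$, and $M_F$ by the span of $e_1$ and $\sqrt t\,e_2$. The new lattice is stable and has semi-simple reduction, which is therefore $\rhobar_F^{\,\mathrm{ss}}$. Proposition \ref{key}(b) and Lemma \ref{delta}, applied to $\Hom(M_F,M_G)(\kappa^{-1})$, now give \eqref{master}.

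Let $n$ vary in \eqref{master}, and take the divisors of the $S$-modules generated by the two sides. By \eqref{Ch}, \eqref{zn} and the definition of $\iota_\pi$, we obtain (b).

Finally, $E_\pi=\EE_p(V_\pi,1)\widetilde E_\pi$ because $\EE_p(V_3,X)=1$. So (a) follows from (b) and Proposition \ref{key}(c).
\end{proof}

The following argument is in the spirit of the specialization method of Ochiai--Shimomoto \cite{OS}.

\begin{proof}[Proof of Corollary \ref{cor-converse}]
Every point $\pi:R_3\to O'$ is admissible. If $\kappa(\sigma)$ generates $\Gamma$, then $\det(1-\sigma\mid V_3)\neq0$. So $H^0(G_\Sigma,V_\pi)=0$ outside a proper closed subset. By Theorem \ref{thm-all}(a), the condition in the corollary says that there is a non-zero $h\in R_3$ such that
\begin{equation}\label{points}
\pi(\Ch)O'=\pi(\theta)O'\qquad\text{whenever }\pi(h)\neq0.
\end{equation}
This certainly holds if $\Ch=(\theta)$.

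Assume \eqref{points}. The points in question are Zariski dense, which settles the case $\theta=0$. Let $\theta\neq0$, and suppose that $a/\theta\notin R_3$ for some $a\in\Ch$. Put $t=\theta/a$. Since $t^{-1}$ is not integral over $R_3$, the element $t$ and the maximal ideal of $R_3$ generate a maximal ideal of $R_3[t]$. In the completion at this ideal, $pha\theta$ is not a zero divisor. Choose a prime of the completion that is maximal among those not containing $pha\theta$. The quotient has dimension one, characteristic zero and finite residue field, so it is an order in some $O'$. We obtain a point with $\pi(ha)\neq0$ and $\pi(\theta)\in\varpi\pi(a)O'$, contradicting \eqref{points}.

Hence $\Ch=\theta J$ for an ideal $J\subset R_3$. By \eqref{points} at a point where $\pi(h\theta)\ne0$, the ideal $J$ contains a unit.
\end{proof}

\section{Towards the specialization results}\label{towards}

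We use the standard duality and Euler characteristic theorems of Galois cohomology, for which see \cite{NSW}.

\subsection*{A complex that is functorial in the coefficients}
Put $\Omega=\Z_p[[\GG]]$ and $\Omega_v=\Z_p[[\GG_v]]$. A continuous map $\GG\to\mathcal A^\times$ as in Section \ref{selmer} extends to $\Omega$. The image of $\Omega$ lies in that of $R[\GG]$, because $R$-submodules of $\mathcal A$ are closed. Thus our modules are $\Omega$-modules, equivariant $R$-linear maps are $\Omega$-linear, and coinvariants may be formed with either the group or its completed group ring. The same applies to $\Omega_v$.

For $H=G_\Sigma$ or $G_v$, choose a minimal projective resolution $\Phi_\bullet(H)$ of $\Z_p$ by profinite right $\Z_p[[H]]$-modules. For a finite simple module $U$, minimality gives
\begin{equation}\label{minimal}
\Phi_j(H)\widehat\otimes_HU=H_j(H,U)=H^j(H,U^\vee)^\vee.
\end{equation}
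These groups are finite. They vanish for $j>2$, since $p$ is odd, so $\Phi_j(H)=0$ for $j>2$. Put
\[
\sP_j=\Phi_j(G_\Sigma)\widehat\otimes_{G_\Sigma}\Omega,\qquad \sP^v_j=\Phi_j(G_v)\widehat\otimes_{G_v}\Omega_v.
\]
The rings $\Omega$ and $\Omega_v$ have open Jacobson radicals. By \eqref{minimal} and Nakayama's lemma, these projective modules are finitely generated.

A finitely generated projective module over such a ring is determined by the orders of its tensor products with the simple modules. Tate's formulas say that $|H_1|/(|H_0|\,|H_2|)$ equals $|U^{c=-1}|$ for $G_\Sigma$, equals $|U|$ for $G_p$, and equals $1$ for $G_\ell$ with $\ell\neq p$. We may therefore fix, once and for all, isomorphisms
\begin{equation}\label{tate}
\sP_1\cong\sP_0\oplus\sP_2\oplus\tfrac{1-c}{2}\Omega,\qquad
\sP^p_1\cong\sP^p_0\oplus\sP^p_2\oplus\Omega_p,\qquad
\sP^\ell_1\cong\sP^\ell_0\oplus\sP^\ell_2.
\end{equation}

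For an unramified $G_v$-module $J$, let $Q(J)$ be the complex $J\xrightarrow{1-\Frob_v}J$ in homological degrees $1$ and $0$. Fix $G_v$-equivariant chain maps from $\Phi_\bullet(G_v)$ to $\Phi_\bullet(G_\Sigma)$ and to $Q(\Z_p[[G_v/I_v]])$, lifting the identity of $\Z_p$.

A \emph{datum} consists of a $G_\Sigma$-module $N$, of $G_v$-submodules $N_v\subset N$, and of unramified quotients $U_v$ of $N_v$, for $v\in\Sigma$. We attach to it the complex
\[
C(N;U)=\Cone\Big(\bigoplus_v\sP^v_\bullet\otimes_{\Omega_v}N_v\ \to\ (\sP_\bullet\otimes_\Omega N)\oplus\bigoplus_vQ(U_v)\Big),
\]
which lies in homological degrees $0$ to $3$. It is exact in the datum and commutes with extension of scalars. Over a local ring its terms are free if $N$, $N_v$ and $U_v$ are free. The $U_v$ occur only in degrees $0$ and $1$. From \eqref{tate} we obtain isomorphisms, natural in the datum,
\begin{equation}\label{parity}
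C_{\mathrm{odd}}\cong Y\oplus N^{c=-1},\qquad C_{\mathrm{even}}\cong Y\oplus N_p,
\end{equation}
where
\[
Y=\big((\sP_0\oplus\sP_2)\otimes N\big)\oplus\bigoplus_v\Big(\big((\sP^v_0\oplus\sP^v_2)\otimes N_v\big)\oplus U_v\Big).
\]
We write $C_T(N)$ when $U_v=(N_v)_{I_v}$ for $v\in T$ and $U_v=0$ for $v\notin T$.

\begin{lemma}\label{homology}
\mbox{}
\begin{enumerate}
\item[(a)] If $N$ is finitely generated over a coefficient ring, then $H_j(C_T(N))=(H^j_T)^\vee$.
\item[(b)] For every $N$, we have $H_0(C_\Sigma(N))=N_{G_\Sigma}$ and $H_0(C_{\Sigma\setminus\{p\}}(N))=\coker(N_p\to N_{G_\Sigma})$.
\item[(c)] For every datum, $H_3(C(N;U))=H^0(G_\Sigma,N(1))\cap\bigcap_vN_v(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For compact $N$, the three kinds of complexes in the cone compute the homology of $G_v$, $G_\Sigma$ and $G_v/I_v$. The maps between them are dual to restriction and inflation. So $C_T(N)$ is dual to \eqref{selcx}, which proves (a). Part (b) follows from the right exactness of tensor products.

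The group $H_3$ is the kernel of $\bigoplus_vH_2(G_v,N_v)\to H_2(G_\Sigma,N)$. For finitely generated $N$, local duality gives $H_2(G_v,N_v)=H^0(G_v,N_v(1))$, and Poitou--Tate duality gives the exact sequence
\[
0\to H^0(G_\Sigma,N(1))\to\bigoplus_vH^0(G_v,N(1))\to H_2(G_\Sigma,N).
\]
This proves (c) for such $N$. A general $N$ is the filtered union of its stable finitely generated $R$-submodules, and both sides of (c) commute with this union.
\end{proof}

Thus, for $N=V^*$ and $N_v=(V/\Fil_vV)^*$, the conditions (H0), (H0$'$) and (H3) express the vanishing of $H_0(C_\Sigma)$, of $H_0(C_{\Sigma\setminus\{p\}})$ and of $H_3$.

\subsection*{Determinants}
Let $C$ be a bounded complex of finite dimensional vector spaces with Euler characteristic zero. If $C$ is acyclic, let
\[
\tau(C)\in\Hom(\det C_{\mathrm{even}},\det C_{\mathrm{odd}})
\]
be its torsion, that is, the determinant of $d+h$ for a contracting homotopy $h$. Otherwise put $\tau(C)=0$. Up to sign, $\tau$ is multiplicative in short exact sequences of acyclic complexes. For a complex in degrees $2$ and $1$, it is the determinant of the differential.

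For a balanced $V$ and any quotients $U_v$, the isomorphisms \eqref{parity} identify the line containing $\tau(C(V^*;U))$ with $\Delta(V)$. We define
\[
z(V)=\tau\big(C_\Sigma(V^*)\big),\qquad\widetilde z(V)=\tau\big(C_{\Sigma\setminus\{p\}}(V^*)\big).
\]

\begin{lemma}\label{euler}
Over a field, let $U_v\to U'_v$ be equivariant surjections with kernels $J_v$. If $H_0(C(V^*;U))=0$, then
\[
\tau(C(V^*;U'))=\pm\prod_v\det(1-\Frob_v\mid J_v)\cdot\tau(C(V^*;U)).
\]
\end{lemma}

\begin{proof}
Consider the exact sequence $0\to\bigoplus_vQ(J_v)\to C(V^*;U)\to C(V^*;U')\to0$. If the product is non-zero, the first complex is acyclic and its torsion is the inverse of the product. The formula follows. If the product is zero, then $H_1(C(V^*;U'))$ surjects onto $\bigoplus_vH_0(Q(J_v))\neq0$, and both sides vanish.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $T$ be $\Sigma$ or $\Sigma\setminus\{p\}$. Let $M\subset V$ be a stable lattice over a discrete valuation ring $A$ with residue field $k$. Put $N=M^*$. The $N_v$ are direct summands of $N$. Let $U_v$ be the quotients defining $C_T(N)$, let $U_v^t$ be their torsion submodules, and put
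\[
C'=C\big(N;(U_v/U_v^t)_v\big).
\]
This is a complex of free $A$-modules with generic fibre $C_T(V^*)$. By \eqref{parity},
\[
\Hom(\det C'_{\mathrm{even}},\det C'_{\mathrm{odd}})=\Delta(M).
\]

(a) If $C_T(V^*)$ is not acyclic, both divisors are $\infty$ by Lemma \ref{homology}(a). Otherwise take $A=R_\q$ and $M=L_\q$, for a height one prime $\q$. By the theory of elementary divisors, the order of $\tau(C_T(V^*))$ relative to $\Delta(M)$ is $\sum_j(-1)^{j+1}\len H_j(C')$. The kernel of $C_T(N)\to C'$ is $\bigoplus_vQ(U_v^t)$, whose two homology groups have equal length. So the sum is unchanged when $C'$ is replaced by $C_T(N)$. By Lemma \ref{homology}(a), it is the coefficient of $\q$ in $\chi_T(L)$.

(b) Coinvariants commute with base change, and the sequence
\[
0\to U_v^t\otimes k\to U_v\otimes k\to(U_v/U_v^t)\otimes k\to0
\]
is exact. Hence, for $v\in T$,
\[
\EE_v(\overline V,X)=\overline{\EE_v(V,X)}\cdot\det(1-X\Frob_v\mid U_v^t\otimes k).
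\]
By hypothesis, $C_T(\overline V^*)$ has no homology in degrees $0$ and $3$. The same is then true of its quotient $C'\otimes k$. So $C'_1\to C'_0$ is surjective and $C'_3\to C'_2$ is split injective. Consequently $C'$ is the sum of a contractible complex and a complex $A^r\to A^r$ in degrees $2$ and $1$. The torsion of either fibre of $C'$ is therefore computed by the determinant of one square matrix over $A$. It follows that $\tau(C_T(V^*))$ lies in $\Delta(M)$ and reduces to $\tau(C'\otimes k)$. Lemma \ref{euler}, with $J_v=U^t_v\otimes k$, gives the stated formula.

(c) This is Lemma \ref{euler} with $J_p=U_p$ and the other $J_v$ equal to zero.

(d) Put $W=V^*$, $W'=(V/\Fil^+V)^*$ and $W''=(\Fil^+V)^*$. Let $W''_v$ be the image of $W_v$, so that $W''_p=0$. With $T=\Sigma\setminus\{p\}$, the map $C_T(W)\to C_T(W'')$ is surjective. Its kernel is the complex of a datum on $W'$ with $W'_p=W'$ and $U'_p=0$. This kernel has $H_0=0$, since the local term at $p$ surjects onto $W'_{G_\Sigma}$ and the term at $\ell\ne p$ surjects onto $H_0(Q(U'_\ell))$. Hence $H_1(C_T(W))$ surjects onto $H_1(C_T(W''))$.

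By \eqref{parity}, the dimension of the odd part of $C_T(W'')$ exceeds that of the even part by $\dim(W'')^{c=-1}>0$. Also $H_3(C_T(W''))=0$, because $W''_p=0$. So $H_1(C_T(W''))\neq0$, and $C_T(W)$ is not acyclic.
\end{proof}

\subsection*{Global calculations}

\begin{lemma}\label{simple}
Suppose that the fibres of $L$ at all primes of height at most one satisfy \textup{(H3)}. Then $\chi(L)\ne\infty$ if and only if $\Sel(L)$ is cotorsion, and in that case
\[
\chi(L)=\Div\left(\Sel(L)^\vee\right)-\Div\left(H^0(G_\Sigma,D)^\vee\right).
\]
\end{lemma}

\begin{proof}
The module $H_3(C_\Sigma(N))$ is torsion-free of rank zero, so it vanishes. By \eqref{parity}, the rank of $H_1$ is then the sum of the ranks of $H_0$ and $H_2$. This proves the first assertion. At a height one prime, $C_3\to C_2$ is a split injection of free modules. So $H_2$ is torsion-free there, and it vanishes there if it is torsion.
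\end{proof}

\begin{lemma}\label{generic}
Let $\PP=(\PP\cap R_2)R_3$, and let $A$ be a discrete valuation ring dominating $(R_3)_\PP$. The reduction of any stable $A$-lattice in $V_3$ satisfies \textup{(H0)} and \textup{(H3)}.
\end{lemma}

\begin{proof}
Choose $\sigma$ such that $\gamma=\kappa(\sigma)$ generates $\Gamma$. The eigenvalues of $\sigma$ on $\overline V$ and on $\overline V^*(1)$ are $\gamma^{\mp1}$ times elements algebraic over $\Frac(R_2/\PP\cap R_2)$. The image of $\gamma$ is transcendental over this field, so no eigenvalue is $1$.
\end{proof}

The next lemma is a standard application of Ribet's method \cite{Ri}. It is needed only when $\Sigma_0=\emptyset$.

\begin{lemma}\label{ribet}
The reduction of $\rho_G$ at a height one prime $\q\subset R_G$ containing $p$ is absolutely irreducible.
\end{lemma}

\begin{proof}
Suppose not. As $\rho_G$ is odd, the reduction has constituents $\alpha$ and $\beta$ defined over the residue field $k$ of $\q$. One of them, say $\beta$, is unramified at $p$. The other has infinite order on $I_p$, since $x_G\notin\q$. By Ribet's lemma, some lattice reduces to a non-split extension with subrepresentation $\beta$ and quotient $\alpha$. The reduction of $\Fil^+$ splits this extension on $G_p$.

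Both characters are trivial over the cyclotomic $\Z_p$-extension $K_\infty$ of some abelian number field. We have $H^1(\Gal(K_\infty/\Q),k(\beta/\alpha))=0$, since the group is abelian and the character is non-trivial. So the extension class restricts to a non-zero equivariant homomorphism from the Galois group of $K_\infty$ to $k(\beta/\alpha)$, unramified outside $\Sigma\setminus\{p\}$. Its image is killed by $p$. It is infinite, because $\beta/\alpha$ has infinite order.

On the other hand, the Galois group of the maximal abelian pro-$p$ extension of $K_\infty$ unramified outside $\Sigma\setminus\{p\}$ is finitely generated over $\Z_p$. This holds for its unramified quotient by Ferrero--Washington \cite{FW}, and there are only finitely many inertia groups, each procyclic. This is a contradiction.
\end{proof}

\begin{lemma}\label{global}
Let $i\in\{1,2,3\}$.
\begin{enumerate}
\item[(a)] Neither $V_i$ nor $V_i^*(1)$ has non-zero $G_\Sigma$-invariants.
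\item[(b)] The fibre of $L_i$ at every height one prime $\q$ satisfies \textup{(H3)}.
\item[(c)] $\Div(H^0(G_\Sigma,D_3)^\vee)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A suitable element of $I_p$ acts on $V_G$ with eigenvalues whose ratio is a constant multiple of $1+x_G$. So the absolutely irreducible representation $V_G$ is not a twist of $V_F$, or of $V_f$, by any character. This proves (a).

The same argument gives (H0) at the height one primes of $R_3$ that meet $R_2$ trivially. Lemma \ref{generic} gives it at all other height one primes. Nakayama's lemma now proves (c).

Suppose that (H3) fails at $\q$. Then there is an equivariant map of rank one from the fibre of $L_{G,i}$ to a twist of the fibre of $L_{F,i}$. So both fibres are reducible. Since $V_F$, $V_f$ and $V_G$ are absolutely irreducible, $\q$ contains a non-zero element of $R_G$. For the same reason it contains $p$ if $i=1$, and a non-zero element of $R_F$ if $i\geq2$. In the latter case, its contraction to $O[[x_F,x_G]]$ is a height one prime containing non-zero elements of both $O[[x_F]]$ and $O[[x_G]]$, so again $p\in\q$. Thus $\q\cap R_G$ is a height one prime containing $p$, contrary to Lemma \ref{ribet}.
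\end{proof}

\subsection*{Local calculations}

\begin{lemma}\label{local}
We have $\EE_p(V_3,X)=1$, $E_{\pi_{3,2}}=1-a_p/b_p\neq0$ and $E_{\pi_{2,1}}=1$.
\end{lemma}

\begin{proof}
Let $\epsilon_G$ be the unramified character of $G_p$ with $\epsilon_G(\Frob_p)=b_p$. Then $(V_3/\Fil^+V_3)^*=V_F\otimes\epsilon_G^{-1}\kappa$. Both of its constituents are ramified, so $\EE_p(V_3,X)=1$. For $V_2$ and $V_1$ the character $\kappa$ is absent. Since $I_p$ acts non-trivially on $\Fil^+V_F$ and on $\Fil^+V_f$, the inertia coinvariants are the unramified quotient lines. Hence $\EE_p(V_2,X)=1-(a_p/b_p)X$, and $\EE_p(V_1,X)$ is its image under $\pi_{2,1}$. At a classical point with distinct weights greater than $2$, the values of $a_p$ and $b_p$ have different complex absolute values. So $a_p\neq b_p$.

Let $\ell\in\Sigma\setminus(\Sigma_0\cup\{p\})$. By the divisibility in Proposition \ref{key}(b), it remains to show that the three polynomials $\EE_\ell(V_i,X)$ have the same degree. For $i=3,2$ this holds because $\kappa$ is unramified at $\ell$.

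For $i=2,1$ we use the rigidity of automorphic types in Hida families \cite[Lemma 2.14]{FO}: the monodromy operator of $\rho_F|_{G_\ell}$ is non-zero if and only if that of $\rho_f|_{G_\ell}$ is. The traces of $\rho_F$ on $I_\ell$ lie in $O$ and agree with those of $\rho_f$. In dimension two these data determine the representation of $I_\ell$. So $\rho_F|_{I_\ell}$ and $\rho_f|_{I_\ell}$ become isomorphic, after extension of scalars, to the same representation over $\overline\Q_p$. Since $R_G$ injects into $R_1$, the inertia coinvariants of $V_2^*$ and $V_1^*$ have equal dimension.
\end{proof}

\section{Examples where the defect is non-zero}\label{examples}

We prove Theorem \ref{thm-example}. Let $p=5$. The polynomial $x^5-x+5$ is irreducible modulo $3$, and modulo $2$ it equals $(x^2+x+1)(x^3+x^2+1)$. Its Galois group is therefore $S_5\cong\PGL_2(\FF_5)$. It has five distinct roots modulo $5$, and at most three real roots. It is not the fifth power of a linear polynomial modulo any prime, so no inertia group has order divisible by $5$.

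By Tate's lifting theorem \cite[\S6]{Se} and a twist, the resulting projective representation lifts to
\[
\rhobar:\Gal(\overline\Q/\Q)\to\GL_2(\FF),\qquad \FF/\FF_5\text{ finite},
\]
unramified at $p$. This representation is odd, and it is absolutely irreducible over $\Q(\mu_p)$. Moreover $\rhobar(G_p)$ is scalar and each $\rhobar(I_\ell)$ has order prime to $p$.

Call a deformation $\rho$ \emph{minimal} if $\rho(I_\ell)\to\rhobar(I_\ell)$ is bijective for all $\ell\neq p$. Let $\mathcal R$ be the universal minimal deformation ring, with no condition at $p$. The determinant makes it an algebra over $\Lambda=W(\FF)[[\Gamma]]$. We use four known results about $\rhobar$.
\begin{enumerate}
\item[(D1)] $\dim\mathcal R\geq4$. Indeed, the local deformation problems are unobstructed. So the usual presentation over $W(\FF)$ \cite{Bo} has at least $1+4-2=3$ more generators than relations. The three terms come from the global invariants of $\operatorname{ad}\rhobar$, from $p$, and from $\infty$.
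\item[(D2)] Let $\psi=[\det\rhobar]\cyc^{p-1}$, where the brackets denote the Teichm\"uller lift. The ring of minimal deformations with determinant $\psi$ that are crystalline of weight $p$ is finite over $\Z_p$ \cite[Theorem 10.1]{KW}. Here the condition at $p$ is defined by the reduced $\Z_p$-flat quotient of the framed local deformation ring having these crystalline points.
\item[(D3)] A minimal characteristic zero lift that is unramified at $p$ is modular of weight one, and so has finite image \cite[Corollary 1.5]{CG}.
\item[(D4)] A minimal characteristic zero lift that is crystalline at $p$ with distinct Hodge--Tate weights comes from a cuspidal eigenform, up to twist \cite[Theorem 1.0.4]{Pan}.
\end{enumerate}

\begin{proposition}\label{nonsplit}
There is a primitive Hida family $G$ with residual representation $\rhobar$, and a free lattice $L_G$, such that $\Fil^+L_G$ is not a direct summand of $L_G$.
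\end{proposition}

\begin{proof}
We use the space of deformations equipped with an ordinary line, a device that also appears in \cite{KW}. On $G_p$, an unramified twist of the universal deformation factors through the maximal pro-$p$ quotient of $G_p$. This quotient is generated by a Frobenius lift $\varphi$ and an element $\sigma\in I_p$ with $\cyc(\sigma)=1+p$. Let $\mathcal X\subset\mathbb P^1_{\mathcal R}$ be the scheme of lines that are stable under $\varphi$ and $\sigma$ and on whose quotient $\sigma$ acts trivially. These are the $G_p$-stable lines with unramified quotient.

The scheme $\mathcal X$ is locally defined by three equations. It contains the whole closed fibre $\mathbb P^1_\FF$, because $\rhobar(G_p)$ is scalar. At the generic point of that fibre, the local ring of $\mathbb P^1_{\mathcal R}$ has dimension at least $4$ by (D1). So there is an integral closed subscheme $Z\subset\mathcal X$ strictly containing $\mathbb P^1_\FF$. Let $\Spec B$ be its image in $\Spec\mathcal R$, and $\rho_B$ the corresponding deformation. Then $B$ is a domain of positive dimension, and $\dim Z\geq2$.

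\emph{The ring $B$ is finite over $\Lambda$.} Otherwise $B/\m_\Lambda B$ has a one dimensional quotient domain. Since $Z\to\Spec B$ is surjective, we obtain a non-constant minimal deformation $\rho'$ over some $\FF'[[t]]$, with $\FF'$ finite and $\det\rho'=\det\rhobar$, such that
\[
\rho'|_{G_p}\cong\begin{pmatrix}\delta&*\\0&\epsilon\end{pmatrix},\qquad\delta,\epsilon\text{ unramified and equal modulo }t.
\]
Lift $\epsilon$ to an unramified character $\widetilde\epsilon$ over $W(\FF')[[t]]$, and lift $\delta$ to $\psi/\widetilde\epsilon$. The cocycle lifts as well, because $H^2(G_p,\FF')=0$. Every $\overline\Q_p$-point of this local lift is ordinary with Hodge--Tate weights $0$ and $p-1$, and is crystalline because $p-1>1$. So $\rho'$ is a point of the ring in (D2). This is impossible, as that ring is finite over $\Z_p$ and $\rho'$ is non-constant.

\emph{The ring $B$ has dimension two.} Suppose that $\rho_B(\sigma)=1$. Then $\rho_B(G_p)$ is abelian, so $\rho_B$ is unramified at $p$. Its determinant is then $[\det\rhobar]$, and $B$ is finite over $W(\FF)$. Since $\dim B>0$, (D3) gives a finite subgroup of $\PGL_2(\mathbb C)$ that surjects onto $S_5$. No such subgroup exists. Hence $\rho_B(\sigma)\neq1$. The line at the generic point of $Z$ is then the image of $\rho_B(\sigma)-1$. Thus $Z\to\Spec B$ is birational, and $\dim B\geq\dim Z\geq2$.

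\emph{The ring $B$ comes from a Hida family.} For each $k\geq5$ with $k\equiv1\pmod4$, choose a point of $B$ with determinant $[\det\rhobar]\cyc^{k-1}$. It is ordinary and crystalline. By (D4) it comes from an ordinary newform of weight $k$, whose level is the conductor of $\rhobar$ by minimality. There are finitely many primitive Hida families of that tame level. So one of them, $G$, passes through infinitely many of these points, and such a set is Zariski dense in $\Spec B$. Comparing dimensions, $B$ is the image in $R_G$ of the universal deformation ring of $\rhobar|_{G_\Sigma}$. We take $L_G=\rho_B\otimes_BR_G$.

If $\Fil^+L_G$ were a direct summand, it would define a finite morphism $\Spec R_G\to\mathbb P^1_B$. Its image would be closed and would contain the generic point of $Z$, hence all of $\mathbb P^1_\FF$. But only one point of $\Spec R_G$ lies over the closed point of $\Spec B$.
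\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-example}]
Take $G$ as in Proposition \ref{nonsplit} and any $F$. Write the elements of $\n(L_{G,2})$ as matrices in a basis of $L_G$. We claim that their entries lie in the maximal ideal of $R_2$. Otherwise some column is a unimodular vector in $\Fil^+$. Then $\Fil^+V_G$ is spanned by $(1,s)$ or $(s,1)$, with $s\in R_2\cap\Frac R_G$. Applying $\pi_{2,1}$ shows that $s\in R_1$. So $s$ is integral over $R_G$ and lies in $R_G$, contrary to Proposition \ref{nonsplit}.

For a cyclotomic line $\pi$, the image of $\n(L_{G,3})=\n(L_{G,2})\otimes R_3$ therefore generates $\varpi^m\n(L_{G,\pi})$ for some $m\geq1$. That is, $\iota_\pi=m\Div(\varpi)$.

Now let $\Psi$ be the tautological character of the $\Z_5$-extension of $\Q(i)$ unramified outside $2+i$. Let $F$ be the CM family with $L_F=\operatorname{Ind}_{\Q(i)}^\Q\Psi$. At the trivial character, $L_F$ specializes to $1\oplus\eta$, where $\eta$ is the quadratic character of $\Q(i)$. Let $\pi_0$ be the cyclotomic line through this point and a classical specialization $g$ of $G$ that comes from level prime to $5$. Then
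\[
V_{\pi_0}=(V_g\oplus V_{g\otimes\eta})(\kappa^{-1}).
\]
Kato \cite[Theorem 17.4]{Ka} proved that the Selmer group of a $p$-ordinary newform of weight at least $2$ and level prime to $p$ is cotorsion over the cyclotomic tower. Dropping the conditions at $\Sigma_0$ does not change its corank. So $\Sel(L_{\pi_0})$ is cotorsion.

On every cyclotomic line we have $E_\pi=1$, since $\Sigma_0=\Sigma\setminus\{p\}$ and $\kappa$ leaves no inertia coinvariants at $p$. We also have $H^0(G_\Sigma,L_\pi\otimes S^\vee)=0$, since $\rhobar_F$ is reducible and $\rhobar_G$ is not. Theorem \ref{thm-all}(a) for $\pi_0$ now shows that $\Ch\neq0$. Hence $\pi(\Ch)\neq0$ for the lines through all points of $\Spec R_2$ outside a proper closed subset. For these lines, the same theorem shows that $\Sel(L_\pi)$ is cotorsion and that
\[
\Div\big(\pi(\Ch)O'[[\Gamma]]\big)=\Div\left(\Sel(L_\pi)^\vee\right)+m\Div(\varpi),\qquad m\geq1.\qedhere
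\]
\end{proof}

\end{document}
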